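\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf A short proof of well-posedness\\[4pt] for unilateral gradient flows}

\vspace{24pt}
\begin{small}
\noindent{\bf Abstract.} Kimura and Negri proved existence, uniqueness and the energy identity for the $L^2$-gradient flow of a quadratic energy constrained to be non-decreasing in time, with initial datum in $H^1_0$ and force in $L^2(0,T;L^2)$. We give a short, self-contained proof of their theorem, under the same assumptions and without constructing approximate solutions. Existence follows by separating two convex sets. The energy identity follows from a one-sided chain rule, proved by a shift in time, and uniqueness from the parallelogram law. The last step also shows that the solution is a Lipschitz function of the data.
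\end{small}

\section{Introduction}

Damage and fracture do not heal, and the variables which describe them are therefore monotone in time. A basic model is the gradient flow of
$$
 \F(t,u)=\E(u)-\langle f(t),u\rangle,\qquad \E(u)=\tfrac12 a(u,u),
$$
under the constraint $\dot u\ge0$. Here $a$ is a symmetric, continuous and coercive form on $H^1_0$, with associated operator $A$; the Dirichlet integral corresponds to $A=\Delta$. Formally the evolution is
\begin{equation}\label{e.pde}
 \dot u=[Au+f]_+ .
\end{equation}

Akagi and Kimura \cite{AK} obtained strong solutions for $u_0\in H^2$, assuming elliptic regularity and an upper bound on $f$. If only $u_0\in H^1_0$ and $f\in L^2(0,T;L^2)$, then $Au+f$ has to be treated as a measure, and \eqref{e.pde} may have several solutions \cite[\S5.4]{KN}. Kimura and Negri showed that an energy inequality, modelled on curves of maximal slope \cite{AGS}, is satisfied by exactly one evolution, and that it then holds with equality \cite[Theorem 2.2]{KN}. This is the theorem we reprove.

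The proof in \cite{KN} is the only one we know in this generality. It starts with a study of the unilateral slope: a dual formula, convexity, lower semicontinuity and a representation by measures. It continues with an incremental scheme in time (any one of three), its optimality conditions, discrete energy estimates, compactness of the interpolants and a passage to the limit. The reverse energy inequality is then derived from an interpolation lemma and from the approximation of Lebesgue integrals by suitably chosen Riemann sums \cite[Lemma 4.12]{DFT}.

None of these steps is needed below. We replace \eqref{e.pde} with the two \emph{linear} inequalities
$$
 \dot u\ge0,\qquad \dot u\ge Au+f,
$$
whose solutions we call supersolutions, and we measure the error in the energy balance by the \emph{quadratic} form
\begin{equation}\label{e.Q}
 Q_t(u,f)=\E(u(t))-\E(u(0))+\int_0^t\langle\dot u-f,\dot u\rangle\,ds .
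\end{equation}
A shift in time shows that $Q_t\ge0$ on supersolutions, and the flows turn out to be the supersolutions on which $Q_t$ vanishes. A sum of supersolutions is a supersolution for the sum of the forces, so the parallelogram law gives uniqueness. For existence, we consider the monotone curves which satisfy $Q_t\le0$ on average. If none of them were a supersolution, the Hahn--Banach theorem would give a single test function $z\ge0$ on which they all fail. A curve whose velocity is a suitable multiple of $z$ shows that this is impossible.

\medskip
Several ideas come from earlier work. Deriving uniqueness from a reverse energy inequality and convexity is the method of Gigli \cite{Gi}, already used in \cite{KN}; the parallelogram law is its quantitative version. Difference quotients in time are a classical way to prove chain rules, see e.g.\ \cite{AL}, and \cite[\S2.1.5]{Ru} for a recent one-sided version. Existence for evolution equations was obtained by convex duality in \cite{Au,Ro,GT}, in connection with the Brezis--Ekeland principle. Minimax and Hahn--Banach arguments are also well known for variational inequalities, see \cite{Mo} and its references.

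Closest in spirit to our existence proof is the work of Pinzi, Riva and Savar\'e \cite{PRS}. They show directly that a time-weighted De Giorgi functional has minimum zero, using a relaxation to measures, a minimax theorem and a Hamilton--Jacobi inequality. They allow non-convex energies, but ask that the origin be interior to the domain of the dissipation, which fails for the constraint $\dot u\ge0$. Our contribution is the reduction of the unilateral problem to the linear and quadratic conditions above, together with the separation argument which solves them.

\medskip
The statements are in \S\ref{s.state}. The chain rule and the characterization by supersolutions are in \S\ref{s.energy}, and the proof is completed in \S\ref{s.sol}. Along the way we recover \eqref{e.pde} and obtain a Lipschitz estimate, which strengthens the qualitative continuous dependence of \cite[Proposition 2.5]{KN}. We do not discuss the other results of \cite{KN}, such as the convergence of the numerical schemes.

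\tableofcontents

\section{Setting and main results}\label{s.state}

Let $\Omega\subset\R^d$ be open and bounded; we omit $\Omega$ from the names of function spaces. As in \cite{KN}, $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2$ and $(\cdot,\cdot)$ is the pairing of $H^{-1}$ with $H^1_0$. We write $\|\cdot\|$ for the norm of $L^2$, and set $|w|_{L^2_+}=\|w\|$ if $w\ge0$ and $|w|_{L^2_+}=+\infty$ otherwise.

Let $a$ be any symmetric, continuous and coercive bilinear form on $H^1_0$, and define $A:H^1_0\to H^{-1}$ by $(Au,v)=-a(u,v)$. We extend $\E(u)=\frac12a(u,u)$ by $+\infty$ outside $H^1_0$. Then $\E$ is convex and lower semicontinuous on $L^2$, since its sublevels are weakly compact in $H^1_0$. Elements of $H^1(0,T;L^2)$ are always identified with their continuous representatives. For such a curve $t\mapsto\E(u(t))$ is thus lower semicontinuous, and it is bounded on the whole of $[0,T]$ if $u\in L^\infty(0,T;H^1_0)$.

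For $\xi\in H^{-1}$, the inequality $\xi\ge0$ means that $(\xi,\phi)\ge0$ for all non-negative $\phi\in H^1_0$ or equivalently, by density, for all non-negative $\phi\in C^\infty_c$. Radon measures are signed and locally finite. We recall that a non-negative distribution is a Radon measure. The positive part $[\xi]_+$ of a Radon measure $\xi$ is the least non-negative measure above $\xi$, and
\begin{equation}\label{e.pos}
 \int_\Omega\phi\,d[\xi]_+=\sup\Big\{\int_\Omega\psi\,d\xi:\ \psi\in C^\infty_c,\ 0\le\psi\le\phi\Big\}
 \qquad\text{for }0\le\phi\in C^\infty_c .
\end{equation}
We set $\|[\xi]_+\|=+\infty$ when $[\xi]_+$ has no density in $L^2$.

Throughout, $f\in L^2(0,T;L^2)$. The following are Definition 2.1 and Theorem 2.2 of \cite{KN}.

\begin{definition}\label{d.flow}
A unilateral gradient flow with force $f$ is a curve $u\in L^\infty(0,T;H^1_0)\cap H^1(0,T;L^2)$ such that $Au(t)+f(t)$ is a Radon measure for a.e.\ $t$ and, for every $t\in[0,T]$,
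\begin{equation}\label{e.def}
 \E(u(t))\le\E(u(0))-\tfrac12\int_0^t\Big(|\dot u|^2_{L^2_+}+\|[Au+f]_+\|^2\Big)ds+\int_0^t\langle f,\dot u\rangle\,ds .
\end{equation}
\end{definition}

\begin{theorem}\label{t.main}
For every $u_0\in H^1_0$ and $f\in L^2(0,T;L^2)$ there is exactly one unilateral gradient flow $u$ with force $f$ and $u(0)=u_0$. For all $0\le t_1\le t_2\le T$ it satisfies
\begin{align}
 \E(u(t_2))&=\E(u(t_1))-\tfrac12\int_{t_1}^{t_2}\Big(|\dot u|^2_{L^2_+}+\|[Au+f]_+\|^2\Big)dt+\int_{t_1}^{t_2}\langle f,\dot u\rangle\,dt\label{e.id1}\\
 &=\E(u(t_1))-\int_{t_1}^{t_2}|\dot u|_{L^2_+}\,\|[Au+f]_+\|\,dt+\int_{t_1}^{t_2}\langle f,\dot u\rangle\,dt .\label{e.id2}
\end{align}
\end{theorem}

All conditions involve $f$ only at almost every time, so the choice of a representative plays no role. Uniqueness will be proved in the following stronger form.

\begin{proposition}\label{p.lip}
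Let $u$ and $v$ be unilateral gradient flows with forces $f,g\in L^2(0,T;L^2)$ and initial values $u_0,v_0$. Then, for every $t\in[0,T]$,
$$
 2\,\E(u(t)-v(t))+\int_0^t\|\dot u-\dot v\|^2\,ds\le2\,\E(u_0-v_0)+\int_0^t\|f-g\|^2\,ds .
$$
\end{proposition}

\section{Energy and supersolutions}\label{s.energy}

We work in the Hilbert space $X=H^1(0,T;L^2)\cap L^2(0,T;H^1_0)$. For $u\in X$ with $u(0)\in H^1_0$, formula \eqref{e.Q} defines $Q_t(u,f)\in(-\infty,+\infty]$ for every $t\in[0,T]$.

\begin{definition}
A supersolution with force $f$ is a curve $u\in X$ such that $u(0)\in H^1_0$ and, for a.e.\ $t$, both $\dot u(t)\ge0$ and $\dot u(t)\ge Au(t)+f(t)$ hold in $H^{-1}$.
\end{definition}

\begin{lemma}[One-sided chain rule]\label{l.chain}
Let $u\in X$ with $u(0)\in H^1_0$ and $\dot u\ge0$. Let $g\in L^2(0,T;L^2)$ satisfy $Au(s)\le g(s)$ for a.e.\ $s$. Then
$$
 \E(u(t))-\E(u(0))\ge-\int_0^t\langle g,\dot u\rangle\,ds\qquad\text{for every }t\in[0,T].
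$$
\end{lemma}

\begin{proof}
We may assume that $t>0$ and $\E(u(t))<+\infty$. Stop the curve at time $t$, that is, redefine $u(s)=u(t)$ for all $s>t$. Let $0<h<t$. For a.e.\ $s\in(0,t)$ the increment $u(s+h)-u(s)$ is a non-negative element of $H^1_0$. Hence, by convexity,
$$
 \E(u(s+h))-\E(u(s))\ge-\big(Au(s),u(s+h)-u(s)\big)\ge-\big\langle g(s),u(s+h)-u(s)\big\rangle .
$$
Integrate over $(0,t)$ and divide by $h$. The left-hand side telescopes, and we get
$$
 \E(u(t))-\frac1h\int_0^h\E(u(s))\,ds\ge-\int_0^t\Big\langle g(s),\frac{u(s+h)-u(s)}h\Big\rangle\,ds .
$$
Let $h\to0^+$. The difference quotients converge to $\dot u$ in $L^2(0,t;L^2)$, because the stopped curve belongs to $H^1(0,2t;L^2)$. Moreover $\liminf_{h\to0^+}\frac1h\int_0^h\E(u(s))\,ds\ge\E(u(0))$ by lower semicontinuity. The claim follows.
\end{proof}

The choice $g=\dot u-f$ gives the next statement.

\begin{corollary}\label{c.pos}
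If $u$ is a supersolution with force $f$, then $Q_t(u,f)\ge0$ for every $t\in[0,T]$.
\end{corollary}

We can now remove measures and positive parts from the problem.

\begin{lemma}\label{l.char}
The following are equivalent:
\begin{itemize}
\item[(i)] $u$ is a unilateral gradient flow with force $f$;
\item[(ii)] $u$ is a supersolution with force $f$, and $Q_t(u,f)\le0$ for every $t\in[0,T]$.
\end{itemize}
If they hold, then $\dot u(t)=[Au(t)+f(t)]_+$ for a.e.\ $t$.
\end{lemma}

\begin{proof}
First note that if $u\in X$ and $p(t)=[Au(t)+f(t)]_+$ is defined and lies in $L^2$ for a.e.\ $t$, then $p$ is measurable with values in $L^2$. Indeed, the supremum in \eqref{e.pos} can be restricted to a countable set of admissible $\psi$, dense for the $H^1_0$-norm and independent of $t$. So $t\mapsto\langle p(t),\phi\rangle$ is measurable for $0\le\phi\in C^\infty_c$, and these $\phi$ span a dense subspace of the separable space $L^2$.

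Assume (i). The first integral in \eqref{e.def} is finite for $t=T$, so that $\dot u\ge0$ and $p\in L^2(0,T;L^2)$. Since $Au\le p-f$, Lemma \ref{l.chain} and \eqref{e.def} give
$$
 -\int_0^T\langle p,\dot u\rangle\,dt\le\E(u(T))-\E(u(0))-\int_0^T\langle f,\dot u\rangle\,dt\le-\tfrac12\int_0^T\big(\|\dot u\|^2+\|p\|^2\big)\,dt .
$$
Thus $\int_0^T\|\dot u-p\|^2dt\le0$, that is, $\dot u=p$. In particular $u$ is a supersolution, and \eqref{e.def} becomes $Q_t(u,f)\le0$.

Assume (ii). From $Q_t(u,f)\le0$ we get $\E(u(t))\le\E(u(0))+\frac14\int_0^T\|f\|^2ds$, hence $u\in L^\infty(0,T;H^1_0)$. For a.e.\ $t$ the distribution $\dot u-Au-f$ is non-negative, so $Au+f$ is a Radon measure. This measure lies below the non-negative function $\dot u$, and therefore $0\le p\le\dot u$. It follows that $p(t)\in L^2$ and $\frac12\big(|\dot u|^2_{L^2_+}+\|p\|^2\big)\le\|\dot u\|^2$ for a.e.\ $t$. Hence $Q_t(u,f)\le0$ implies \eqref{e.def}.
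\end{proof}

\section{Solutions for square integrable forces}\label{s.sol}

In this section we prove Theorem \ref{t.main} and Proposition \ref{p.lip}.

\subsection{Existence by separation}

Fix $u_0\in H^1_0$ and $f$, and let $\rho(t)=1+T-t$. For $u\in X$ with $u(0)=u_0$ define
\begin{align*}
 J(u)&=Q_T(u,f)+\int_0^TQ_t(u,f)\,dt\\
 &=\E(u(T))+\int_0^T\E(u)\,dt+\int_0^T\rho\,\langle\dot u-f,\dot u\rangle\,dt-(1+T)\,\E(u_0).
\end{align*}
Since $1\le\rho\le1+T$, the second expression shows that $J$ is convex and lower semicontinuous, and that $J(u)\to+\infty$ as $\|u\|_X\to+\infty$. Consequently
$$
 C=\{u\in X:\ u(0)=u_0,\ \dot u\ge0,\ J(u)\le0\}
$$
is convex, closed and bounded in $X$, hence weakly compact. It contains the constant curve $u_0$.

\begin{proposition}\label{p.exist}
The set $C$ contains a supersolution with force $f$.
\end{proposition}

\begin{proof}
The map $R(u)=\dot u-Au-f$ is affine and continuous from $X$ to $L^2(0,T;H^{-1})$, so $R(C)$ is convex and weakly compact. Let $P$ be the closed convex cone of all $\xi\in L^2(0,T;H^{-1})$ with $\xi(t)\ge0$ for a.e.\ $t$. Then $R(C)-P$ is convex and closed, and we have to show that it contains $0$.

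Suppose that it does not. By the Hahn--Banach theorem there is $z\in L^2(0,T;H^1_0)$ such that $\int_0^T(R(u)-\xi,z)\,dt<0$ for all $u\in C$ and $\xi\in P$. Taking $\xi=n\max\{-z,0\}$ and letting $n\to+\infty$, we see that $z\ge0$. Taking $\xi=0$, we obtain
\begin{equation}\label{e.sep}
 \int_0^T(R(u),z)\,dt<0\qquad\text{for every }u\in C .
\end{equation}
In particular $z\ne0$. For $\lambda\ge0$ set
$$
 u_\lambda(t)=u_0+\lambda\int_0^t\frac{z(s)}{\rho(s)}\,ds,\qquad\qquad
 \varphi(\lambda)=\int_0^T(R(u_\lambda),z)\,dt .
$$
The curve $u_\lambda$ is non-decreasing and belongs to $H^1(0,T;H^1_0)$. The ordinary chain rule therefore gives $Q_t(u_\lambda,f)=\int_0^t(R(u_\lambda),\dot u_\lambda)\,ds$, whence
\begin{equation}\label{e.ray}
 J(u_\lambda)=\int_0^T\rho\,(R(u_\lambda),\dot u_\lambda)\,dt=\lambda\,\varphi(\lambda).
\end{equation}
The function $\varphi$ is affine, and $\varphi(0)<0$ by \eqref{e.sep}. Since $z\ne0$, we have $\|u_\lambda\|_X\to+\infty$ and thus $J(u_\lambda)\to+\infty$ as $\lambda\to+\infty$. So $\varphi$ is eventually positive, and $\varphi(\lambda)=0$ for some $\lambda>0$. For this $\lambda$, identity \eqref{e.ray} shows that $u_\lambda\in C$. But then $\varphi(\lambda)<0$ by \eqref{e.sep}, a contradiction.
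\end{proof}

\noindent{\bf Existence.} Let $u\in C$ be a supersolution. Corollary \ref{c.pos} and $J(u)\le0$ force $Q_t(u,f)=0$ for a.e.\ $t$. As $t\mapsto Q_t(u,f)$ is lower semicontinuous, $Q_t(u,f)\le0$ for every $t\in[0,T]$. By Lemma \ref{l.char}, $u$ is a unilateral gradient flow, and $u(0)=u_0$.

\subsection{Energy identity, uniqueness and Lipschitz dependence}

\noindent{\bf Energy identity.} Let $u$ be any unilateral gradient flow with force $f$. By Lemma \ref{l.char} and Corollary \ref{c.pos}, $Q_t(u,f)=0$ for every $t$, and $|\dot u|_{L^2_+}=\|[Au+f]_+\|=\|\dot u\|$ for a.e.\ $t$. Hence \eqref{e.id1} and \eqref{e.id2} both reduce to $Q_{t_2}(u,f)=Q_{t_1}(u,f)$, which holds.

\medskip
\noindent{\bf Uniqueness and Lipschitz dependence.} Let $u$ and $v$ be unilateral gradient flows with forces $f$ and $g$. By Lemma \ref{l.char} they are supersolutions, so $u+v$ is a supersolution with force $f+g$. Thus
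$$
 Q_t(u,f)=Q_t(v,g)=0,\qquad Q_t(u+v,f+g)\ge0 .
$$
For curves in $L^\infty(0,T;H^1_0)\cap H^1(0,T;L^2)$, the expression $Q_t$ is a real-valued quadratic form in the pair (curve, force). By the parallelogram law,
$$
 Q_t(u-v,f-g)=2\,Q_t(u,f)+2\,Q_t(v,g)-Q_t(u+v,f+g)\le0 .
$$
With $w=u-v$, this reads
$$
 \E(w(t))-\E(w(0))+\int_0^t\|\dot w\|^2\,ds\le\int_0^t\langle f-g,\dot w\rangle\,ds\le\tfrac12\int_0^t\big(\|f-g\|^2+\|\dot w\|^2\big)\,ds ,
$$
which is Proposition \ref{p.lip}. For $f=g$ and $u(0)=v(0)$ it gives $u=v$. This completes the proof of Theorem \ref{t.main}.\qed

\begin{thebibliography}{99}

\bibitem{AK} G.~Akagi and M.~Kimura. Unidirectional evolution equations of diffusion type. \emph{J. Differential Equations}, 266:1--43, 2019.

\bibitem{AL} H.~W.~Alt and S.~Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.}, 183:311--341, 1983.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, Basel, 2005.

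\bibitem{Au} G.~Auchmuty. Saddle-points and existence-uniqueness for evolution equations. \emph{Differential Integral Equations}, 6:1161--1171, 1993.

\bibitem{DFT} G.~Dal Maso, G.~A.~Francfort and R.~Toader. Quasistatic crack growth in nonlinear elasticity. \emph{Arch. Ration. Mech. Anal.}, 176:165--225, 2005.

\bibitem{GT} N.~Ghoussoub and L.~Tzou. A variational principle for gradient flows. \emph{Math. Ann.}, 330:519--549, 2004.

\bibitem{Gi} N.~Gigli. On the heat flow on metric measure spaces: existence, uniqueness and stability. \emph{Calc. Var. Partial Differential Equations}, 39:101--120, 2010.

\bibitem{KN} M.~Kimura and M.~Negri. Weak solutions for gradient flows under monotonicity constraints. arXiv:1908.10111, 2019.

\bibitem{Mo} P.~Montiel L\'opez. A minimax approach for inverse variational inequalities. arXiv:2002.08617, 2020.

\bibitem{PRS} A.~Pinzi, F.~Riva and G.~Savar\'e. A direct method for doubly nonlinear equations via convexification in spaces of measures and duality. arXiv:2602.09808, 2026.

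\bibitem{Ro} T.~Roub\'\i\v{c}ek. Direct method for parabolic problems. \emph{Adv. Math. Sci. Appl.}, 10:57--65, 2000.

\bibitem{Ru} T.~Ruf. Orlicz-type function spaces and generalized gradient flows with degenerate dissipation potentials in non-reflexive Banach spaces: theory and application. arXiv:2401.17440, 2024.

\end{thebibliography}

\end{document}
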